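\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\proof}{\noindent{\sc Proof: }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{THEOREM}[LEMMA]{Theorem}

\title{Commutative Actions with an Open Orbit\\ on Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the effective actions with an open orbit of connected commutative
linear algebraic groups on complex flag varieties. The classification rests on
two theorems which do not assume homogeneity. A projective manifold of Picard
number one with such an action is a projective space unless the group is
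unipotent. If every effective divisor is nef, then the manifold and the action
split into factors of Picard number one.
\end{abstract}

\section{Introduction}

Commutative groups with a dense orbit in projective space were described by
Knop and Lange in 1984 \cite{KL84}. By a {\em commutative action} on a complex
projective manifold $X$ of dimension $n$ we mean an effective algebraic action,
with an open orbit, of a connected commutative linear algebraic group. Such a
group has the form
\begin{equation}
   A\cong\Gm^r\times\Ga^{n-r}.
\end{equation}
For $r=n$ the manifold is toric, and for $r=0$ the action is called
{\em additive}. Two actions are {\em equivalent} if they correspond under an
automorphism of $X$ and an isomorphism of the groups. On $\PP^n$ every value
of $r$ occurs.

Most of the later work concerns the two extreme cases. Hassett and Tschinkel
\cite{HT99} began the systematic study of additive actions. Arzhantsev
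\cite{Arz11} determined the flag varieties which admit one. On an irreducible
Hermitian symmetric space other than $\PP^n$ the additive action is unique:
this is due to Sharoiko \cite{Sha09} for quadrics, and to Fu and Hwang
\cite{FH14} and Devyatov \cite{Dev15} in general. For arbitrary $r$, Borovik,
Gaifullin and Trushin \cite{BGT22} proved that every commutative action on a
smooth quadric of dimension at least three is additive. We are not aware of a
classification for arbitrary $r$ on general flag varieties.

We prove two structure theorems. Firstly, the result of \cite{BGT22} holds for
{\em every} projective manifold of Picard number one other than $\PP^n$
(Theorem \ref{PicOne}). No hypothesis on the automorphism group or on the
minimal rational curves is needed.

Secondly, if every effective divisor on $X$ is nef, then a commutative action
on $X$ is a product of actions on manifolds of Picard number one (Theorem
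\ref{Split}). In the toric case this is a result of Fujino and Sato
\cite{FS09}. Together with the known results on additive actions, the two
theorems give all commutative actions on all flag varieties (Theorem
\ref{Flags}). For non-homogeneous manifolds on which every effective divisor
is nef they give only a reduction to additive actions in Picard number one,
which we do not classify.

\section{Some Notation}

All varieties are defined over $\mathbb C$. Fix a commutative action of $A$ on
$X$. The stabilizer of a point of the open orbit fixes that orbit pointwise
and is therefore trivial. We identify the orbit with $A$. Since $A$ is affine,
$X\setminus A$ is a union of prime divisors. We call them the {\em boundary
divisors} and denote their number by $N$. Each of them is $A$-stable.

The manifold $X$ is rational. Hence $\Pic X$ is free, of rank $\rho$ say, and
numerical and linear equivalence of divisors agree. Let $\mathfrak X(A)$ be
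the character group of $A$. We have $\Pic A=0$, and the units of $\OO(A)$ are
the nonzero multiples of characters. This gives an exact sequence
\begin{equation}\label{PicSeq}
   0\longrightarrow\mathfrak X(A)\stackrel{\dv}{\longrightarrow}\mathbb Z^N
    \longrightarrow\Pic X\longrightarrow0 ,
\end{equation}
so that $N=\rho+r$.

Let $\lambda:\Gm\to A$ be a one-parameter subgroup. A function $f\in\OO(A)$
has {\em weight} $w$ if $f(\lambda(t)x)=t^wf(x)$. The weight of a character
$\chi$ is denoted by $\langle\chi,\lambda\rangle$. Every integral linear form
on $\mathfrak X(A)$ arises in this way from a unique $\lambda$.

The following facts are standard; compare \cite{HT99} for the additive case.

\begin{LEMMA}\label{Basic}
\begin{enumerate}
\item Every nonzero $A$-stable subspace $W\subset\OO(A)$ contains a character.
      Every weight of $\lambda$ in $W$ is the weight of a character in $W$.
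\item Every effective divisor is linearly equivalent to an effective sum of
      boundary divisors.
\item The divisor $-K_X$ is linearly equivalent to a sum of all the boundary
      divisors with positive coefficients.
\end{enumerate}
\end{LEMMA}
\proof
The representation of $A$ on $W$ is locally finite, so it has a common
eigenvector. An eigenvector in $\OO(A)$ is a multiple of a character. Since
$A$ is commutative, the weight spaces of $W$ are again $A$-stable. This proves
the first assertion.

By (\ref{PicSeq}), an effective divisor is linearly equivalent to a divisor
$D$ supported on the boundary. The space $H^0(X,\OO(D))\subset\OO(A)$ is
nonzero and $A$-stable, so it contains a character $\chi$. Then $D+\dv\chi$ is
effective and supported on the boundary.

Finally, a basis of the Lie algebra of $A$ gives $n$ vector fields on $X$.
They are independent along $A$ and tangent to every boundary divisor. Hence
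their wedge product vanishes exactly on the boundary.
\QED

A {\em contraction} is a morphism $\pi:X\to Y$ onto a normal projective
variety with connected fibres. By Blanchard's lemma
\cite[Prop.~4.2.1]{BSU13}, an action of a connected algebraic group on $X$
descends to an action on $Y$ for which $\pi$ is equivariant. A prime divisor
$E$ is {\em vertical} for $\pi$ if $\pi(E)\ne Y$.

\section{The commutative actions in Picard number one}

In this section we assume $\rho=1$ and $r\ge1$. Let $H$ be the ample generator
of $\Pic X$, and let $D_0,\dots,D_r$ be the boundary divisors. They are ample,
so the open sets $X_i:=X\setminus D_i$ are affine. Define a one-parameter
subgroup $\lambda$ by
\begin{equation}\label{LambdaDef}
   \langle\chi,\lambda\rangle=-\ord_{D_0}\chi
   \qquad\text{for all }\chi\in\mathfrak X(A).
\end{equation}
We shall compute the degrees of $H$ and $-K_X$ on the closure of
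$\lambda(\Gm)$. Reading such degrees from the weights at the two ends of an
orbit is a standard method. It is used extensively in \cite{ORSW23}, in whose
terminology our action has bandwidth one.

\begin{LEMMA}\label{Source}
\begin{enumerate}
\item The weights of $\lambda$ in $\OO(X_0)$ are nonnegative. Hence
      $p_0(x):=\lim_{t\to0}\lambda(t)x$ defines an $A$-equivariant retraction
      of $X_0$ onto its fixed locus $F_0$.
\item The variety $F_0$ is a single $A$-orbit and is isomorphic to an affine
      space.
\item Every $D_i$ is linearly equivalent to $H$.
\end{enumerate}
\end{LEMMA}
\proof
Put $B:=\OO(X_0)$. A nontrivial character in $B$ is not regular on all of $X$,
so it has a pole along $D_0$. By (\ref{LambdaDef}) its weight is positive.
Lemma \ref{Basic} now gives $B=\bigoplus_{w\ge0}B_w$, and the only character
in $B_0$ is $1$. The action of $\lambda$ therefore extends to a morphism
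$\mathbb A^1\times X_0\to X_0$. Its value at $t=0$ is $p_0$, and $p_0^*$
identifies $\OO(F_0)$ with $B_0$. In particular $F_0$ is a deformation retract
of $X_0$.

The ideal of a proper closed $A$-stable subset of $F_0$ is a nonzero
$A$-stable subspace of $B_0$. It contains a character, which must be $1$, so
the subset is empty. Thus $F_0$ is one orbit, that is, a quotient group of
$A$. This quotient has no nontrivial character and is therefore a vector
group.

It follows that $X_0$ is contractible. If $D_0\sim dH$, then
$\Pic X_0\cong\mathbb Z/d$, and a line bundle of order $d$ defines a connected
\'etale cover of $X_0$ of degree $d$. Hence $d=1$. Any boundary divisor can be
taken as $D_0$, which proves the last assertion.
\QED

By Lemma \ref{Source} and (\ref{PicSeq}) there is a character $\chi_1$ with
\begin{equation}\label{ChiOne}
   \dv\chi_1=D_1-D_0,\qquad\langle\chi_1,\lambda\rangle=1 .
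\end{equation}
In particular $\lambda$ is nontrivial. A character in $\OO(X_1)$ has no pole
along $D_0$, so its weight is nonpositive. By Lemma \ref{Basic} all weights in
$\OO(X_1)$ are nonpositive. Hence
$p_\infty(x):=\lim_{t\to\infty}\lambda(t)x$ defines an $A$-equivariant
retraction of $X_1$ onto its fixed locus $F_\infty$.

Let $\gamma:\PP^1\to X$ be the extension of $\lambda$, and put
\[
   y_0:=\gamma(0)\in F_0,\qquad y_\infty:=\gamma(\infty)\in F_\infty .
\]
Denote the stabilizers of these points in $A$ by $A_0$ and $A_\infty$. We have
$F_0=Ay_0$. The orbit $Ay_\infty=p_\infty(A)$ is dense, and hence open, in
$F_\infty$. Consequently
\begin{equation}\label{Codim}
   \dim A_0=n-\dim F_0,\qquad\dim A_\infty=n-\dim F_\infty .
\end{equation}

\begin{LEMMA}\label{Generate}
We have $A_0A_\infty=A$ and $\dim A_0+\dim A_\infty\ge n+1$.
\end{LEMMA}
\proof
Since $A$ is commutative, $A_0A_\infty$ is a closed subgroup and the quotient
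$A/A_0A_\infty$ is a connected affine group. It suffices to show that a
function $f\in\OO(A)$ which is invariant under both stabilizers is constant.

Being $A_0$-invariant, $f$ is the pull-back under $p_0$ of a regular function
on $F_0=A/A_0$. So $f$ is regular on $X\setminus D_0$. Being
$A_\infty$-invariant, $f$ is in the same way regular on the open set
$p_\infty^{-1}(Ay_\infty)$, which contains $y_\infty$.

On $X_1$ the function $\chi_1^{-1}$ is an equation of $D_0$, and
$\chi_1^{-1}(\gamma(t))=t^{-1}$ by (\ref{ChiOne}). Hence $y_\infty\in D_0$. As
$D_0$ is irreducible, $f$ has no pole along it. Thus $f$ is regular on $X$ and
therefore constant.

Both stabilizers contain $\lambda(\Gm)$, so
$\dim A_0+\dim A_\infty=n+\dim(A_0\cap A_\infty)\ge n+1$.
\QED

We shall use the theorem of Kobayashi and Ochiai \cite{KO73}: a projective
manifold of dimension $n$ with $-K_X\sim aH$, where $H$ is ample and
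$a\ge n+1$, is isomorphic to $\PP^n$.

\begin{THEOREM}\label{PicOne}
Let $X$ be a projective manifold of Picard number one with a commutative
action which is not additive. Then $X\cong\PP^n$.
\end{THEOREM}
\proof
The curve $\gamma$ meets $D_1$ only at $t=0$. Near $y_0$ the function $\chi_1$
is an equation of $D_1$, and $\chi_1(\gamma(t))=t$. By Lemma \ref{Source} we
obtain $\deg\gamma^*H=1$.

Let $\mu_0$ and $\mu_\infty$ be the sums of the weights of $\lambda$ on the
tangent spaces of $X$ at $y_0$ and $y_\infty$. The weights at $y_0$ are
nonnegative, because those of $\OO(X_0)$ are. The fixed locus of a torus in a
manifold is smooth, and its tangent space is the subspace of weight zero. By
(\ref{Codim}), exactly $\dim A_0$ of the weights at $y_0$ are therefore
positive. This gives $\mu_0\ge\dim A_0$. In the same way
$\mu_\infty\le-\dim A_\infty$.

The degree of a $\Gm$-equivariant line bundle on $\PP^1$ is the weight of its
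fibre at $0$ minus the weight of its fibre at $\infty$. Write $-K_X\sim aH$.
Then Lemma \ref{Generate} yields
\[
   a=\deg\gamma^*(-K_X)=\mu_0-\mu_\infty\ge\dim A_0+\dim A_\infty\ge n+1,
\]
and the theorem of Kobayashi and Ochiai applies.
\QED

Weighted projective spaces show that smoothness is needed. Nor can commutative
groups be replaced by nilpotent ones. For $m\ge2$ consider the quadric
$\{\varphi(v)=0\}$ in $\PP(\mathbb C^{m+1}\oplus(\mathbb C^{m+1})^*)$. The
product of the centre of $GL_{m+1}$ with a maximal unipotent subgroup has an
open orbit on it, and the centre acts nontrivially.

\section{The commutative actions on flag varieties}

We now allow any Picard number and assume that every effective divisor on $X$
is nef. This holds on a flag variety, where a general translate of an
effective divisor does not contain a given curve.

\begin{LEMMA}\label{Cone}
\begin{enumerate}
\item The nef cone of $X$ is generated by the boundary divisors, and $X$ is a
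      Fano manifold.
\item For every nef divisor $L$ there is a contraction $\pi:X\to Y$ such that
      a positive multiple of $L$ is linearly equivalent to the pull-back of an
      ample divisor on $Y$.
\item If $L$ lies in a face $\Phi$ of the nef cone, then the class of every
      prime divisor which is vertical for $\pi$ lies in $\Phi$.
\end{enumerate}
\end{LEMMA}
\proof
By Lemma \ref{Basic} the cone of effective divisors is generated by the
boundary divisors. It is closed and contains the ample cone, so by our
assumption it equals the nef cone. The same lemma shows that $-K_X$ lies in
its interior and is thus ample.

On a Fano manifold every nef divisor is semiample, by the base point free
theorem \cite[Thm.~3.3]{KM98}. This gives the second assertion.

If $E$ is vertical, then $\pi(E)$ is contained in a member of a high multiple
of the ample class on $Y$. Hence $mL\sim E+E'$ with $m>0$ and $E'$ effective.
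Both summands are nef and their sum lies in the face $\Phi$, so both lie in
$\Phi$.
\QED

\begin{THEOREM}\label{Split}
Let $X$ be a projective manifold on which every effective divisor is nef, with
a commutative action of $A$. Then there are compatible decompositions
\[
   X\cong X^{(1)}\times\dots\times X^{(\rho)},\qquad
   A\cong A^{(1)}\times\dots\times A^{(\rho)},
\]
where each $X^{(j)}$ is a projective manifold of Picard number one with a
commutative action of $A^{(j)}$. For each $j$, either $X^{(j)}$ is a
projective space or $A^{(j)}$ is a vector group.
\end{THEOREM}
\proof
The last assertion is Theorem \ref{PicOne}. For the decomposition we use
induction on $n$, and we may assume $\rho\ge2$.

Choose a facet $\Phi_1$ of the nef cone and an extremal ray $\Phi_2$ which is
not contained in it. The linear spans of $\Phi_1$ and $\Phi_2$ meet only in
$0$. Choose divisors $L_i$ in the relative interiors of the $\Phi_i$, and let
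$\pi_i:X\to Y_i$ be the corresponding contractions. Both $Y_i$ have positive
dimension. A facet containing $L_1+L_2$ would contain $\Phi_1$ and $\Phi_2$,
which is impossible. So $L_1+L_2$ is ample, and the morphism
\[
   \pi:=(\pi_1,\pi_2):X\longrightarrow Y_1\times Y_2
\]
is finite. By Blanchard's lemma $A$ acts on $Y_i$, with an open orbit
$\pi_i(A)=A/A_i$ for a closed subgroup $A_i$.

Firstly we show that $A_1A_2=A$. Otherwise choose a hypersurface in the group
$A/A_1A_2$, and let $E$ be a component of the closure in $X$ of its preimage
in $A$. This prime divisor is vertical for both $\pi_1$ and $\pi_2$. By Lemma
\ref{Cone} its class lies in $\Phi_1\cap\Phi_2=\{0\}$, which is absurd.

It follows that $\pi(A)=A/A_1\times A/A_2$, so $\pi$ is surjective and
$\pi(A)$ is an orbit of dimension $n$. Every point of $\pi^{-1}(\pi(A))$ has
an orbit of dimension $n$ and therefore lies in $A$. Consequently every
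boundary divisor is vertical for $\pi_1$ or for $\pi_2$.

Secondly we show that $\Gamma:=A_1\cap A_2$ is trivial. This group lies in a
fibre of $\pi$, so it is finite and contained in the torus factor of $A$. It
is therefore enough to prove that every character $\chi$ of $A$ is trivial on
$\Gamma$. Write
\[
   \dv\chi=E_1+E_2,
\]
where $E_i$ is an integral combination of boundary divisors which are vertical
for $\pi_i$. By Lemma \ref{Cone} the class of $E_i$ lies in the linear span of
$\Phi_i$. The two classes add up to zero, so both vanish in
$\Pic X\otimes\mathbb R$. As $\Pic X$ is free, they vanish in $\Pic X$.

By (\ref{PicSeq}) there are characters $\psi_i$ with $\dv\psi_i=E_i$, and then
$\chi=\psi_1\psi_2$. A general fibre of $\pi_i$ is connected, projective and
disjoint from the support of $E_i$, so $\psi_i$ is constant on it. This fibre
contains a coset of $A_i$. Hence $\psi_i$ is trivial on $A_i$, and $\chi$ is
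trivial on $\Gamma$.

We have proved $A\cong A/A_1\times A/A_2$. Thus $\pi$ is a finite birational
morphism onto a normal variety, and so it is an isomorphism. In particular the
$Y_i$ are smooth, and they carry commutative actions of the groups $A/A_i$. An
effective divisor on $Y_i$ is nef because its pull-back to $X$ is. The
induction hypothesis applies to $Y_1$ and $Y_2$.
\QED

The blow-up of $\PP^2$ in a point shows that the hypothesis on effective
divisors cannot be omitted.

To state the classification we recall the two basic examples. If $R$ is a
commutative unital $\mathbb C$-algebra of dimension $m+1$, then multiplication
defines a commutative action of $R^\times/\mathbb C^\times$ on
$\PP(R)\cong\PP^m$. If $S=G/P$ is an irreducible compact Hermitian symmetric
space and $G=\operatorname{Aut}^0(S)$, then the unipotent radical $U_S$ of a
parabolic subgroup opposite to $P$ is a vector group. Its action on $S$ is
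additive, and its open orbit is the big cell. We use the following known
results.
\begin{enumerate}
\item[(a)] The map $R\mapsto\PP(R)$ gives a bijection between isomorphism
      classes of commutative unital algebras of dimension $m+1$ and
      equivalence classes of commutative actions on $\PP^m$ \cite{KL84}.
\item[(b)] A flag variety of Picard number one admits an additive action if
      and only if it is an irreducible compact Hermitian symmetric space
      \cite{Arz11}.
\item[(c)] If such a space $S$ is not a projective space, then every additive
      action on it is equivalent to that of $U_S$ \cite{FH14,Dev15}.
\end{enumerate}

\begin{THEOREM}\label{Flags}
A flag variety $X$ admits a commutative action if and only if
\[
   X\cong\PP^{m_1}\times\dots\times\PP^{m_k}\times S_1\times\dots\times S_l,
\]
where the $S_j$ are irreducible compact Hermitian symmetric spaces other than
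projective spaces. In this case every commutative action on $X$ is equivalent
to the product action of
\begin{equation}\label{List}
   \prod_{i=1}^k R_i^\times/\mathbb C^\times\;\times\;\prod_{j=1}^lU_{S_j}
   \qquad\text{on}\qquad
   \prod_{i=1}^k\PP(R_i)\;\times\;\prod_{j=1}^lS_j ,
\end{equation}
where $R_i$ is a commutative unital algebra of dimension $m_i+1$. The action
determines the algebras $R_i$ up to isomorphism and order.
\end{THEOREM}
\proof
The actions (\ref{List}) are commutative actions. Conversely, apply Theorem
\ref{Split} to a commutative action on $X=G/P$. By Blanchard's lemma $G$ acts
transitively on each factor $X^{(j)}$, so the factors are flag varieties of
Picard number one. If a factor is a projective space, the action on it is
given by (a). On any other factor the action is additive, and it is given by
(b) and (c).

For uniqueness, the projections of $X$ onto its factors are the contractions
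defined by the extremal rays of the nef cone. An equivalence between two
actions (\ref{List}) therefore permutes the factors and induces equivalences
between the actions on them. By (a) the corresponding algebras are isomorphic.
\QED

\end{document}
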